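\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title{The $h$-transforms of the Fleming--Viot process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the non-negative space-time harmonic functions of the Fleming--Viot process with Brownian mutation in $\R^d$, for every $d$. The result extends to the Generalized Fleming--Viot processes with a Kingman component, and to those with Beta$(2-\alpha,\alpha)$ genealogy, $1<\alpha<2$. Each harmonic function is a unique mixture of explicit polynomials of degree at most $d+1$, indexed by finite sets of velocities whose scalar products are sufficiently negative. The corresponding $h$-transforms are built in the lookdown particle system by acting on the lowest levels. They split the population into at most $d+1$ colonies, which travel at these velocities.
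\end{abstract}

\maketitle

\section{Introduction}

Conditioning a measure valued process on an exceptional behaviour often brings out a few distinguished particles. For superprocesses, one immortal particle appears in Roelly and Rouault \cite{RR}, Evans \cite{Ev} and Overbeck \cite{O1}, and a branching backbone appears in Salisbury and Verzani \cite{SV} and Salisbury and Sezer \cite{SS}. For Fleming--Viot processes, H\'enard \cite{He} showed that such particles can be placed on the lowest levels of the lookdown particle system of Donnelly and Kurtz \cite{DK}. He treated two changes of measure. The product type one, without mutation, forbids the lowest levels to interact. The additive one, which had been considered by Overbeck \cite{O3}, alters the motion of the first level.

The purpose of this article is to pass from examples to a complete list.

Recall that a non-negative function $H$ is space-time harmonic for a Markov process $R$ when $H(t,R_t)$ is a martingale, and that the $h$-transform is obtained by using this martingale as a density. The extremal functions $H$ form the minimal space-time Martin boundary. This boundary is known for Brownian motion (Widder \cite{Wi}) and for the Feller diffusion (Overbeck \cite{O2}, see also \cite{ADH}). For measure valued processes with spatial motion, its study was begun by Overbeck \cite{O1,O3} and, in the elliptic setting, by Dynkin \cite{Dy}. These works and \cite{SS,Se} construct particular harmonic functions, prove that some are extremal, or describe the extremal ones as non-explicit limits. We know of no earlier complete description for a Fleming--Viot process with spatial motion.

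Here are our results for the classical Fleming--Viot process, with resampling rate $1$ and Brownian mutation in $\R^d$.
\begin{itemize}
\item The minimal space-time Martin boundary is the collection of finite sets $A=\{a_1,\ldots,a_k\}\subset\R^d$ such that
\[
a_i\cdot a_j<-(k-1)\qquad\text{for all } i\neq j .
\]
This forces $k\le d+1$. The extremal function $H_A$ is an explicit polynomial of degree $k$ in the measure. Every space-time harmonic function is a unique mixture of the $H_A$, with no assumption of growth or regularity (Theorem \ref{main}).
\item The $h$-transform by $H_A$ is a lookdown particle system in which, after a finite time, the $k$ lowest levels have drifts $a_1,\ldots,a_k$ and no longer interact. The population divides into $k$ colonies with these velocities (Theorem \ref{pathwise}). The case $k=1$ is the additive transform, and the case $k\geq2$ combines the two mechanisms of \cite{He}.
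\end{itemize}
The same holds, with another explicit condition on $A$, for every Generalized Fleming--Viot process with a Kingman component (and no total replacement event), and for the Beta processes that come down from infinity.

The functions $H_A$ are sums over partitions, like the martingales of \cite{SV}, and their construction follows the change of filtration method of \cite{He}. The difficulty is to show that there are no others. Under any $h$-transform the immortal lineages form a forest, which could branch forever. Given its positions at a fixed time, the past of this forest is a Gibbs measure that does not depend on $H$. Two Peierls type arguments, which cut and regraft edges, show that under this measure a lineage with few ancestral branch points cannot go far, and that two long edges cannot end close to each other. In an infinite forest, this would put exponentially many points in a polynomial volume.

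Section 2.1 recalls the lookdown construction, and Section 2.2 constructs the functions $H_A$ and their $h$-transforms. The classification is stated in Section 3.1. The backbone is defined in Section 3.2 and shown to be finite in Section 3.3. Section 3.4 completes the proof and Section 3.5 gives applications.

\section{A polynomial type $h$-transform}

\subsection{The construction of the Generalized Fleming--Viot process with Brownian mutation}

Let $\Lambda$ be a non-zero finite measure on $[0,1)$, and write $[k]=\{1,\ldots,k\}$. For $2\le m\le k$, set
\[
\lambda_{k,m}=\int x^{m-2}(1-x)^{k-m}\Lambda(dx),\qquad r_k=\sum_{m=2}^k\binom km\lambda_{k,m},
\]
with $r_1=0$. We have $\lambda_{k,m}=\lambda_{k+1,m}+\lambda_{k+1,m+1}$, and for $k\ge1$,
\[
\kappa_k:=r_{k+1}-r_k=k\lambda_{k+1,2}>0 .
\]
Let $\rho_x$ be the law of the random subset of $\N$ containing each integer independently with probability $x$. Let $N$ be a Poisson point measure with intensity $dt\otimes\eta(dJ)$, where
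\[
\eta=\Lambda(\{0\})\sum_{i<j}\delta_{\{i,j\}}+\int_{(0,1)}x^{-2}\Lambda(dx)\,\rho_x .
\]
Thus $\eta(J\cap[k]=I)=\lambda_{k,\#I}$ if $I\subset[k]$ and $\#I\geq2$. For $\mu$ in the set $\mathcal M_1$ of probability measures on $\R^d$, the lookdown particle system $X$ is defined under $\P_\mu$ as follows.
\begin{itemize}
\item The initial types $X_0(n)$, $n\in\N$, are independent with law $\mu$.
\item At an atom $(t,J)$ of $N$, the levels in $J$ are filled with children of the particle at level $\min J$, and inherit its type. The other particles fill the remaining levels in their previous order.
\item Between these events, the types move as independent standard Brownian motions.
\end{itemize}
Let $\xi_t(n)\in C([0,t],\R^d)$ be the ancestral path of the particle $(t,n)$, so that $\xi_t(n)$ ends at $X_t(n)$. We use two facts from \cite{DK}, the first with the ancestral path taken as the type.
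\begin{itemize}
\item[(L1)] The sequence $(\xi_t(n))_{n\in\N}$ is exchangeable. If $\hat R_t$ is its de Finetti measure, then given $(\hat R_s,s\le t)$ the sequence is i.i.d.\ with law $\hat R_t$.
\item[(L2)] The genealogy of the levels $1,\ldots,n$ at time $T$ is the $\Lambda$-coalescent \cite{Pi}: any $m$ among $k$ lineages merge at rate $\lambda_{k,m}$. At each earlier time the ancestors occupy the lowest levels, in the order of their lowest descendants. Given the genealogy, the paths are Brownian along its edges, and start from independent points with law $\mu$.
\end{itemize}
The de Finetti measure $R_t$ of $(X_t(n))_{n\in\N}$ is the Generalized Fleming--Viot process. The classical process corresponds to $\Lambda=\delta_0$. By (L1), $R$ is Markov in the filtration of $\hat R$.

A Borel function $H:\R_+\times\mathcal M_1\to[0,\infty]$ is \emph{space-time harmonic} if $H(0,\cdot)$ is finite somewhere and
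\[
H(s,\mu)=\E_\mu\big[H(t,R_{t-s})\big]\qquad\text{for all } 0\le s<t,\ \mu\in\mathcal M_1 .
\]
It is \emph{extremal} if it is non-zero and, whenever it is the sum of two such functions, both are multiples of it. If $0<H(0,\mu)<\infty$, the $h$-transform started from $\mu$ is the process whose law on $[0,t]$ has density $H(t,R_t)/H(0,\mu)$ with respect to that of $R$.

\subsection{A pathwise construction of the $h$-transform}

\subsubsection{Results}

Fix $A=(a_1,\ldots,a_k)\in(\R^d)^k$, $k\ge1$, and put $a_S=\sum_{i\in S}a_i$ for $S\subset[k]$. For a partition $\pi$ of $[k]$ with $|\pi|$ blocks, set
\[
\psi(\pi)=\frac12\sum_{S\in\pi}|a_S|^2-r_{|\pi|},\qquad
\Phi_\pi(\mu)=\prod_{S\in\pi}\int e^{a_S\cdot x}\mu(dx).
\]
Let $\zero$ be the partition into singletons, and $\psi_A=\psi(\zero)$. We call $A$ \emph{admissible} if
\[
\psi(\pi)<\psi_A\qquad\text{for every }\pi\neq\zero .
\]
Let $q(\pi',\pi)=\lambda_{|\pi'|,m}$ if $\pi$ is obtained from $\pi'$ by merging $m\ge2$ blocks into one, and $q(\pi',\pi)=0$ otherwise. For admissible $A$, define positive numbers $c_\pi$ recursively by
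\begin{equation}\label{rec}
c_\zero=1,\qquad (\psi_A-\psi(\pi))\,c_\pi=\sum_{\pi'}c_{\pi'}\,q(\pi',\pi),
\end{equation}
and set
\[
H_A(t,\mu)=e^{-\psi_At}\sum_\pi c_\pi\Phi_\pi(\mu).
\]

\begin{lem}\label{geometry}
If $A$ is admissible, then $a_i\cdot a_j<-\kappa_{k-1}$ for $i\ne j$, and $k\le d+1$. Conversely, $A$ is admissible if $a_i\cdot a_j<-\max_{l<k}\kappa_l$ for all $i\neq j$. Admissible families exist for every $k\le d+1$.
\end{lem}

The two conditions coincide when $\kappa$ is non-decreasing, in particular for $\Lambda=\delta_0$, where $\kappa_l=l$. The entries of an admissible family are distinct and $H_A$ does not depend on their order. We therefore also view $A$ as a set, and denote by $\mathcal A$ the collection of admissible sets.

\begin{lem}\label{limit}
For any $A\in(\R^d)^k$, the quantity $e^{-\psi_AT}\E_\mu[\Phi_\zero(R_{T-t})]$ is non-decreasing in $T\geq t$. Its limit is $H_A(t,\mu)$ if $A$ is admissible, and $+\infty$ otherwise. In the first case $H_A$ is space-time harmonic.
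\end{lem}

Let $A$ be admissible and $H_A(0,\mu)<\infty$. We define a particle system $X^A$ by the following changes to $X$.
\begin{itemize}
\item[(i)] Let $(\pi_t)$ be the Markov chain on the partitions of $[k]$ with initial law $c_\pi\Phi_\pi(\mu)/H_A(0,\mu)$, which jumps from $\pi$ to the finer partition $\pi'$ at rate $c_{\pi'}q(\pi',\pi)/c_\pi$. It is absorbed in $\zero$ at a finite time $\tau$. Its blocks $S_1(t),S_2(t),\ldots$ are ranked by their least elements.
\item[(ii)] Given the chain, the initial types are independent. Level $l\le|\pi_0|$ has a law proportional to $e^{a_{S_l(0)}\cdot x}\mu(dx)$, and the other levels have law $\mu$.
\item[(iii)] At time $t$, level $l\le|\pi_t|$ has drift $a_{S_l(t)}$. The other levels have no drift.
\item[(iv)] The atoms $(t,J)$ of $N$ such that $J$ contains at least two of the $|\pi_t|$ lowest levels are erased. When the chain jumps from $\pi$ to $\pi'$, an event with law $\eta(\,\cdot\mid J\cap[|\pi'|]=I)$ is added. Here $I$ is the set of ranks of the blocks of $\pi'$ that are merged in $\pi$.
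\end{itemize}

\begin{theo}\label{pathwise}
The following holds.
\begin{itemize}
\item[(a)] The limit $R^A_t$ of the empirical measures of $X_t^A$ exists a.s., and $R^A$ is the $h$-transform of $R$ by $H_A$.
\item[(b)] For every bounded Lipschitz function $\phi$, in probability,
\[
\lim_{T\to\infty}\frac1T\int_0^Tdt\int\phi(x/t)\,R^A_t(dx)=\frac1k\sum_{i=1}^k\phi(a_i).
\]
\end{itemize}
\end{theo}

After time $\tau$, rule (iv) is the erasing procedure of \cite{He}. Admissibility says that the $k$ lineages gain more from their velocities by staying apart than they pay for not coalescing.

\subsubsection{Proofs}

\begin{proof}[Proof of Lemma \ref{geometry}]
We have
\[
\psi(\pi)-\psi_A=\sum_{i<j\text{ in a same block}}a_i\cdot a_j+\kappa_{|\pi|}+\cdots+\kappa_{k-1}.
\]
A partition with a single pair gives the necessary condition. The sum over pairs has at least $k-|\pi|$ terms, which gives the sufficient one. The latter is met by the vertices of a large centred regular simplex. If $k\ge d+2$, Radon's lemma provides a vector which is a convex combination of each of two disjoint subfamilies. Its squared norm would be negative.
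\end{proof}

\begin{proof}[Proof of Lemma \ref{limit}]
By (L1), $\E_\mu[\Phi_\zero(R_u)]=\E_\mu[\exp\sum_ia_i\cdot X_u(i)]$. We condition on the genealogy and use (L2). This gives
\[
e^{-\psi_Au}\,\E_\mu[\Phi_\zero(R_u)]=\sum_\pi c_\pi(u)\Phi_\pi(\mu),
\]
where $c_\zero(u)=1$ and, summing over the chains $\zero=\pi^0,\pi^1,\ldots,\pi^j=\pi$,
\begin{equation}\label{chains}
c_\pi(u)=\sum\int_{u_1+\cdots+u_j\le u}\ \prod_{l=1}^jq(\pi^{l-1},\pi^l)\,e^{-(\psi_A-\psi(\pi^l))u_l}\,du_l .
\end{equation}
This is non-decreasing in $u$. If $A$ is admissible, the limits solve \eqref{rec}. If $\psi(\pi)\ge\psi_A$ for some $\pi\neq\zero$, a chain of binary mergers leading to $\pi$ shows that $c_\pi(u)\to\infty$. Harmonicity follows from the Markov property and monotone convergence, and $H_A(0,\delta_0)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pathwise}]
We first show that, for a non-negative functional $f$ of the particle system on $[0,T]$,
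\begin{equation}\label{density}
H_A(0,\mu)\,\E\big[f(X^A);\tau\le T\big]=\E_\mu\Big[f(X)\,e^{-\psi_AT}\prod_{i=1}^ke^{a_i\cdot X_T(i)}\Big].
\end{equation}
Under $\P_\mu$, let $\pi_t$ be the partition of the levels $1,\ldots,k$ at time $T$ according to their ancestor at time $t$. Exploring $N$ backward from $T$, we see that given $(\pi_t)$ the reproduction events are distributed as in (iv). If $W(l)$ is the Brownian motion driving level $l$, then
\[
\sum_ia_i\cdot X_T(i)=\sum_{l\le|\pi_0|}a_{S_l(0)}\cdot X_0(l)+\int_0^T\sum_{l\le|\pi_t|}a_{S_l(t)}\cdot dW_t(l).
\]
By the Cameron--Martin formula, the weight in \eqref{density} produces (ii) and (iii). It gives to a trajectory of $(\pi_t)$ which spends times $u_j,\ldots,u_1$ in $\pi^j,\ldots,\pi^1$ before reaching $\zero$ a density equal to $\Phi_{\pi^j}(\mu)$ times the integrand of \eqref{chains}. For the chain (i), the total jump rate from $\pi$ is $\psi_A-\psi(\pi)$ by \eqref{rec}, and the factors $c_\pi$ telescope. The same trajectory therefore has this density divided by $H_A(0,\mu)$. This proves \eqref{density}.

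Letting $T\to\infty$, we see that on each $[0,t]$ the law of $X^A$ is absolutely continuous with respect to that of $X$. So $R^A$ exists. If $f$ depends only on $(R_s,s\le t)$, (L1) allows us to replace the product in \eqref{density} by $\Phi_\zero(R_T)$. The Markov property and Lemma \ref{limit} then give (a).

After time $\tau$, level $i\le k$ is a Brownian motion with drift $a_i$, so $X^A_t(i)/t\to a_i$. Fix $L>0$, and consider the genealogy defined by the atoms of $N$ that involve at most one of the $k$ lowest levels. After $\tau$ it is the genealogy of $X^A$. Let $D^i_t(j)$ be the event that $(t,j)$ descends from $(t-L,i)$. A lineage above level $k$ merges with each of the $k$ lowest ones at rate $\lambda_{k+1,2}$. Hence
\[
\P(D^i_t(j))=(1-e^{-\kappa_kL})/k\qquad\text{for } i\le k<j .
\]
The asymptotic frequency $Y^i_t$ of the $j$ for which $D^i_t(j)$ holds exists, since on $(t-L,t]$ we have only conditioned $N$ on an event of positive probability. The process $Y^i$ is stationary, and its values at distance more than $L$ are independent. Its time averages thus converge to $(1-e^{-\kappa_kL})/k$ in $L^2$.

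The displacement along a lineage during a time $L$ has mean at most $\sqrt{dL}+L\max_S|a_S|$. Therefore, as $t\to\infty$ and uniformly in $j>k$,
\[
\E\Big|\phi(X^A_t(j)/t)-\sum_{i\le k}\phi(a_i)\ind_{D^i_t(j)}\Big|\le\|\phi\|_\infty e^{-\kappa_kL}+o(1).
\]
We average over $j$, then over $t$, and let $L\to\infty$. This gives (b).
\end{proof}

\section{The general $h$-transform}

\subsection{Statement of the results}

From now on we assume that there are $\gamma\in(0,1]$ and $C<\infty$ such that
\begin{align}
&C^{-1}k^\gamma\le\kappa_k\le Ck^\gamma&&(k\geq1),\tag{A1}\label{A1}\\
&\lambda_{k+1,m}\ge\lambda_{k,m}\,e^{-C(k^\gamma-(k-m+1)^\gamma)}&&(2\le m\le k).\tag{A2}\label{A2}
\end{align}
Below, $C$ denotes finite constants whose value may change.

\begin{lem}
These assumptions hold if $\Lambda(\{0\})>0$. They also hold if $\Lambda(dx)$ is a multiple of $x^{1-\alpha}(1-x)^{\alpha-1}dx$ with $1<\alpha<2$.
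\end{lem}

\begin{proof}
In the first case take $\gamma=1$. Then $\Lambda(\{0\})\le\kappa_k/k\le\Lambda([0,1))$. If $\lambda_{k,m}>0$, the ratio $\lambda_{k+1,m}/\lambda_{k,m}$ is non-decreasing in $k$ by the Cauchy--Schwarz inequality. It is thus at least $\lambda_{m+1,m}/\Lambda([0,1))\ge e^{-C(m-1)}$, where for $m\ge3$ we use that $\Lambda$ then charges $(0,1)$.

In the second case take $\gamma=\alpha-1$. Then $\kappa_k$ is proportional to $\Gamma(k+\gamma)/\Gamma(k)$, and $\lambda_{k+1,m}/\lambda_{k,m}=(k-m+\alpha)/k\ge(k-m+1)/k$. It remains to use $\log(v/u)\le(v^\gamma-u^\gamma)/\gamma$ for $1\le u\le v$.
\end{proof}

\begin{theo}\label{main}
For every space-time harmonic function $H$, there is a unique measure $\sigma$ on $\mathcal A$ such that
\begin{equation}\label{rep}
H(t,\mu)=\int_{\mathcal A}H_A(t,\mu)\,\sigma(dA)\qquad\text{for all }t\ge0,\ \mu\in\mathcal M_1 .
\end{equation}
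Conversely, such an integral is space-time harmonic as soon as it is finite at some point $(0,\mu)$. The extremal functions are exactly the positive multiples of the $H_A$, $A\in\mathcal A$.
\end{theo}

\begin{rem}
If we only know that $H(t,R_t)$ is a non-negative martingale under one law $\P_\mu$, the proof shows that \eqref{rep} holds a.s.\ at $(t,R_t)$ for each $t>0$. So the theorem also covers the definition of harmonicity used in \cite{He}, for a deterministic initial state.
\end{rem}

\begin{rem}
Some assumption on $\Lambda$ is needed. If $\eta$ has finite mass $|\eta|$, then $R$ follows the heat flow between reproduction events, and each event creates an atom. The function $H(t,\mu)=e^{|\eta|t}\ind_{\{\mu=\mathcal N(0,tI)\}}$ is then space-time harmonic, and is not of the form \eqref{rep}. Outside Section 3.3 we only use that the coalescent comes down from infinity. We do not know whether this property is enough for Theorem \ref{main}.
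\end{rem}

\subsection{The backbone}

\subsubsection{Results}

By \eqref{A1} we have $\sum_{k\geq2}1/r_k<\infty$, so the coalescent comes down from infinity. For $t<T$, the whole population at time $T$ has a finite number $N_{t,T}$ of ancestors at time $t$, and they occupy the levels $1,\ldots,N_{t,T}$. A first consequence is the following analogue of a result of Evans and Perkins \cite{EP}.

\begin{lem}\label{equiv}
The laws of $R_t$ under $\P_\mu$, for $t>0$ and $\mu\in\mathcal M_1$, are all equivalent.
\end{lem}

In particular, a space-time harmonic function that vanishes at some $(0,\mu)$ vanishes everywhere. We may therefore fix $H$ and $\mu$ with $H(0,\mu)=1$, and write $\P=\P_\mu$.

The process $H(t,R_t)$ is a martingale in the filtration of $\hat R$. By Kolmogorov's theorem there is a law $\P^H$ for the sequence $(\hat R_T)_{T\in\N}$ which has density $H(T,R_T)$ with respect to $\P$ up to each time $T$.

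For $t<T$, let $B_{t,T}$ be the set of atoms of the image of $\hat R_T$ under restriction of the paths to $[0,t]$. Under $\P$, de Finetti's theorem gives
\[
B_{t,T}=\{\xi_t(1),\ldots,\xi_t(N_{t,T})\}.
\]
These sets are finite, non-empty, decreasing in $T$ and compatible with restriction in $t$. The same is then true under $\P^H$. So $B_{t,T}$ is equal, for large $T$, to a set $B_t$.

Distinct lineages have distinct Brownian paths. Hence the $B_t$ describe a locally finite forest without leaves, embedded in $\R_+\times\R^d$, which we call the \emph{backbone}. Its roots are at time $0$. By a \emph{vertex} we always mean a branch point. An edge is alive from its birth time (included) to its death time (excluded, and possibly infinite). Let $K(t)$ be the number of edges alive at time $t$, and $K(\infty)=\lim K(t)$. For each fixed $t>0$, $K(t)=\#B_t$ a.s.

\begin{lem}\label{gibbs}
Let $t>0$ and $n\ge1$. For each event $F\subset\{K(t)=n\}$ in $\sigma(K(u),u\ge t)$, there is a symmetric function $h_F\ge0$ on $(\R^d)^n$, unique a.e., such that for all $f\ge0$,
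\begin{equation}\label{gibbseq}
\E^H[f(B_t);F]=\E\big[f(\{\xi_t(1),\ldots,\xi_t(n)\})\,h_F(X_t(1),\ldots,X_t(n))\big].
\end{equation}
Moreover, $\P$-a.s.,
\begin{equation}\label{series}
H(t,R_t)=\sum_{n\ge1}\int h_{\{K(t)=n\}}\,dR_t^{\otimes n}.
\end{equation}
\end{lem}

Thus, given its positions at time $t$ and the future of $K$, the past of the backbone is distributed as the genealogy of a sample under $\P$ with the same positions.

\subsubsection{Proofs}

\begin{proof}[Proof of Lemma \ref{equiv}]
Let $f\geq0$ and $0<v<t$. On $\{N_{t-v,t}=n\}$, the measure $R_t$ is a function of $X_{t-v}(1),\ldots,X_{t-v}(n)$ and of the noise after time $t-v$. Hence
\[
\E_\mu[f(R_t)]=\sum_n\E_\mu\big[f_{n,v}(X_{t-v}(1),\ldots,X_{t-v}(n))\big]
\]
for functions $f_{n,v}\geq0$ that do not depend on $t$ or $\mu$. By (L2), the law of $(X_{t-v}(1),\ldots,X_{t-v}(n))$ is equivalent to Lebesgue measure. So the left side vanishes if and only if all the $f_{n,v}$ vanish a.e.
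\end{proof}

\begin{proof}[Proof of Lemma \ref{gibbs}]
Uniqueness is clear, and the events $F$ for which $h_F$ exists are stable under proper differences and monotone limits. It is therefore enough to treat $F=\{K(t_l)=n_l,\ 0\le l\le j\}$, with $t=t_0<\cdots<t_j$ and $n_0=n$. For an integer $T>t_j$, let $F_T=\{\#B_{t_l,T}=n_l,\ 0\le l\le j\}$. Then
\[
\E^H[f(B_{t,T});F_T]=\E\big[f(\{\xi_t(1),\ldots,\xi_t(n)\})\,H(T,R_T)\ind_{F_T}\big].
\]
Under $\P$, the variable $H(T,R_T)\ind_{F_T}$ is a function of $X_t(1),\ldots,X_t(n)$ and of the noise after time $t$. We may replace it by its conditional expectation given the past up to $t$, which is a function $h^T$ of these $n$ points. By exchangeability we may symmetrize $h^T$.

Since $(B_{t,T},\ind_{F_T})=(B_t,\ind_F)$ for large $T$, the left side converges as $T\to\infty$, uniformly in $|f|\le1$. So $h^T$ converges in $L^1$, and its limit satisfies \eqref{gibbseq}.

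Let $h^T_n$ be the function $h^T$ associated with $\{K(t)=n\}$. Conditioning $H(T,R_T)$ on $R_t$ gives $H(t,R_t)=\sum_n\int h_n^T\,dR_t^{\otimes n}$. The $L^1$ distances between $h_n^T$ and their limits add up to at most $2\P^H(B_{t,T}\ne B_t)$, which tends to $0$. This proves \eqref{series}.
\end{proof}

\subsection{The backbone is finite}

\subsubsection{Results}

Fix $T\ge1$ and $n\ge2$. The \emph{shape} $\theta$ of $(\xi_T(1),\ldots,\xi_T(n))$ consists of the genealogical forest with leaves $1,\ldots,n$, the times $t_v$ of its vertices, and the positions of its roots. We again write $K(u)$ for the number of edges alive at time $u$, and $m_v$ for the number of children of $v$. For a leaf $i$, let $b_i$ be the birth time of its terminal edge, and $g_i$ the number of vertices between $i$ and its root.

Let $d\theta$ be the product of counting measure on the combinatorial forests, Lebesgue measure on the times, and $\mu$ on each root. By (L2), the shape has density
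\[
w(\theta)=\prod_v\lambda_{K(t_v),m_v}\ \exp\Big(-\int_0^Tr_{K(u)}\,du\Big).
\]
Given $\theta$, each coordinate of $(X_T(1),\ldots,X_T(n))$ is Gaussian with covariance
\[
\Sigma_\theta=\sum_e|e|\,\ind_e\ind_e^{\top}.
\]
Here $|e|$ is the duration of the edge $e$, and $\ind_e\in\{0,1\}^n$ indicates the leaves that descend from it. Let $\mathbf P_\x$ be the conditional law of the $n$ paths given that they end at $\x=(x_1,\ldots,x_n)$. Under $\mathbf P_\x$ the shape has density proportional to
\[
W(\theta)=w(\theta)\,(\det\Sigma_\theta)^{-d/2}\,e^{-\mathcal E(\theta)},\qquad
\mathcal E(\theta)=\min_\varphi\frac12\sum_e\int_e|\dot\varphi|^2 .
\]
The minimum is over the continuous maps $\varphi$ from the forest to $\R^d$ with the prescribed values at the roots and at the leaves. The minimizer, again denoted by $\varphi$, is linear on each edge. It is the conditional mean of the paths given $\theta$ and $\x$.

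For $\delta\in(0,1/4]$, we call an embedded forest \emph{$\delta$-regular} if it has no vertex before time $4\delta$ and stays in the ball of radius $1/\delta$ about the origin up to time $\delta$. In the next two lemmas, the constants and the meaning of ``$n$ large'' do not depend on $T\geq1$ or on $\x$.

\begin{lem}[Confinement]\label{confine}
For each $\delta$ there is $C_\delta$ such that, for $n$ large and a.e.\ $\x$, the following holds with $\mathbf P_\x$-probability at least $1-n^{-2}$. If the forest is $\delta$-regular and all its terminal edges have duration at least $n^{-2}$, then
\[
|x_i|^2\le C_\delta\,T^2\,(g_i+1)\big(K(b_i)^\gamma+\log^2n\big)\qquad\text{for every leaf } i .
\]
\end{lem}

\begin{lem}[Separation]\label{separate}
There is $\varepsilon>0$ such that, for $n$ large and a.e.\ $\x$, the following holds with $\mathbf P_\x$-probability at least $1-n^{-2}$. For every integer $2\le\ell\le n^{\gamma/2}$ with $K(T-T/\ell)\ge n/2$, and all leaves $i\neq j$ with $b_i,b_j\le T-T/\ell$,
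\[
|x_i-x_j|\ge\varepsilon\,n^{\gamma/2}\,T/\ell .
\]
\end{lem}

We shall apply these estimates to the backbone at suitable times. Let $U_n$ be the last point of the grid $n^{-2}\N$ at which $K=n$, when there is one. The next lemma is deterministic.

\begin{lem}\label{select}
Assume $K(\infty)=\infty$. Let $s\ge1$, $k=K(s)$ and $100/k\le\beta\le1$. Let $s'\ge(1+\beta)s$ be either a jump time of $K$ or $+\infty$. Then there are integers $n\ge k$ and $2\le\ell\le17\beta^{-1}(1+\log_2(n/k))^2$ such that $T=U_n$ exists, $K$ is constant on $[T-n^{-2},T]$, and
\[
s\le T-T/\ell<T<s',\qquad K(T-T/\ell)\ge n/2 .
\]
\end{lem}

From the three lemmas we deduce the main step of the classification.

\begin{prop}\label{finite}
We have $\P^H(K(\infty)<\infty)=1$.
\end{prop}

\subsubsection{Proofs}

\begin{proof}[Proof of Lemma \ref{confine}]
Fix a leaf $i$. Let $y$ be the position of its root and $p$ the slope of $\varphi$ on its root edge. If there is no vertex before $4\delta$, then given $\theta$ the position at time $\delta$ on this edge is Gaussian, with mean $y+\delta p$ and covariance at most $\delta I$. So the probability that the forest is $\delta$-regular while $|p|>\log n$ is at most
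\[
\exp\big(-(\delta\log n-2/\delta)^2/2\delta\big)\le n^{-4}
\]
for large $n$. If $g_i=0$ and $|p|\le\log n$, then $|x_i-y|\le T\log n$.

Now fix $1\le g\le n$ and a constant $M$. Let $\mathcal D$ be the set of shapes with no vertex before $4\delta$, with terminal edges of duration at least $n^{-2}$, and such that $g_i=g$, $|p|\le\log n$ and
\[
|x_i-y|^2>MT^2g\big(K(b_i)^\gamma+\log^2n\big).
\]
We show that $\mathbf P_\x(\mathcal D)\le n^{-5}$ if $M=M(\delta)$ is large. Since $|y|\le1/\delta$ in a $\delta$-regular forest, the lemma then follows by summing over $i$ and $g$.

\emph{The modified shape.} The idea is to take time from the root edge and spread it over the rest of the path to $i$, which we call the ray. Let $v_1,\ldots,v_g$ be the vertices of the ray, at times $t_1<\cdots<t_g=b_i$. For $\omega_l$ in the interval $((g-l)\delta/g,(g-l+1)\delta/g)$, set
\[
t_l'=t_l-\delta(1-t_l/T)-\omega_l\in[t_l-2\delta,t_l).
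\]
With $t_{g+1}=t'_{g+1}=T$, we have
\begin{equation}\label{dilate}
t'_{l+1}-t'_l\ge(1+\delta/T)(t_{l+1}-t_l),\qquad 1\le l\le g .
\end{equation}
For $l=1,\ldots,g$ in turn, detach from $v_l$ the edge of the ray which is born there, and attach it to the parent edge of $v_l$ at a new binary vertex $v_l'$, at time $t_l'$. If $v_l$ was binary it disappears. Otherwise it remains, with one child less. Call $\theta'$ the resulting shape. We compare the three factors of $W$.

\emph{The factor $w$.} The $l$th move raises $K$ by one on $[t'_l,t_l)$ and leaves it unchanged elsewhere. Throughout, $K\le K(b_i)$ on $[0,b_i]$. By \eqref{A1}, the move multiplies the exponential in $w$ by at least $e^{-CK(b_i)^\gamma}$. By \eqref{A2}, it multiplies the weight of a vertex $v$ with $t_v\in(t'_l,t_l)$ by at least
\[
\exp\big(-C(K(t_v)^\gamma-K(t_v-)^\gamma)\big).
\]
The product of these terms telescopes, and is at least $e^{-CK(b_i)^\gamma}$. The new vertex has weight at least $\lambda_{n,2}\ge1/(Cn)$. Finally, the weight $\lambda_{k,m}$ of $v_l$ is removed if $m=2$, and then it was at most $\Lambda([0,1))$. If $m\ge3$ it is replaced by $\lambda_{k,m-1}\ge\lambda_{k+1,m}\ge\lambda_{k,m}e^{-Ck^\gamma}$. Altogether,
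\[
w(\theta')\ge w(\theta)\exp\big(-Cg(K(b_i)^\gamma+\log n)\big).
\]

\emph{The determinant.} Only $2g$ edges are created or lengthened: the $g$ edges of the ray after the root edge, and the $g$ edges that leave the ray at the $v_l'$. Each gains a duration at most $2\delta\le1$, and no edge changes its set of leaves. So $\Sigma_{\theta'}$ is at most $\Sigma_\theta$ plus $2g$ positive matrices of rank one and norm at most $n$. The terminal edges give $\Sigma_\theta\ge n^{-2}I$. Hence
\[
\det\Sigma_{\theta'}\le(1+n^3)^{2g}\det\Sigma_\theta .
\]

\emph{The energy.} We define a test function on $\theta'$. It takes the value $\varphi(v_l)$ at $v_l'$ and is linear on the edges of the ray. On the edge leaving the ray at $v_l'$ it is constant during $[t_l',t_l]$. Elsewhere it equals $\varphi$. The energy off the ray is unchanged. Since $t_1'\geq t_1/2$, the energy of the root edge increases by
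\[
\frac{|p|^2}{2}\,\frac{t_1}{t_1'}\,(t_1-t_1')\le2\delta|p|^2 .
\]
By the Cauchy--Schwarz inequality, the rest of the ray had energy at least
\[
\frac{|x_i-y-t_1p|^2}{2T}\ge\frac{|x_i-y|^2}{4T}-\frac{T|p|^2}{2}.
\]
By \eqref{dilate}, it loses at least the fraction $\delta/(T+\delta)\ge\delta/2T$ of its energy. Therefore
\[
\mathcal E(\theta')\le\mathcal E(\theta)-\frac{\delta|x_i-y|^2}{8T^2}+3\delta\log^2n .
\]
Together, the three bounds show that for $M$ large, all $\theta\in\mathcal D$ and a.e.\ $\omega$,
\begin{equation}\label{gain}
W(\theta')\ge n^5(2g/\delta)^g\,W(\theta).
\end{equation}

\emph{The change of variables.} Fix the set $I\subset[g]$ of the indices $l$ for which $v_l$ has at least three children. Given $I$, the combinatorial type of $\theta$ is determined by that of $\theta'$. For $l\in I$, the pair $(t_l,\omega_l)$ becomes the pair of vertex times $(t_l,t_l')$, with Jacobian $1$. For $l\notin I$ and fixed $\omega_l$, the time $t_l$ becomes $t_l'$, with Jacobian $1+\delta/T\geq1$, and $\omega_l$ ranges over an interval of length at most $1$. The other coordinates are unchanged. Summing over $I$, we obtain
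\[
\int_{\mathcal D}d\theta\int d\omega\;W(\theta')\le2^g\int W(\theta)\,d\theta .
\]
The range of $\omega$ has volume $(\delta/g)^g$. So \eqref{gain} gives $\mathbf P_\x(\mathcal D)\le n^{-5}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{separate}]
Fix $\ell$ and put $\Delta=T/\ell$. Fix $i\ne j$ with $|x_i-x_j|<\varepsilon n^{\gamma/2}\Delta$. Let $p_i,p_j$ be the slopes of $\varphi$ on the terminal edges of $i$ and $j$. Let $\mathcal D$ be the set of shapes such that
\[
b_i,b_j\le T-\Delta,\qquad K(T-\Delta)\ge n/2,\qquad|p_i|\ge|p_j| .
\]
Since we sum over ordered pairs, it is enough to prove $\mathbf P_\x(\mathcal D)\le n^{-5}$.

Let $\theta^-$ be the shape spanned by the leaves other than $i$. Fix a value of $\theta^-$ that comes from a shape in $\mathcal D$. Let $\mathcal D'$ be the set of shapes obtained by attaching $i$ to the terminal edge of $j$ in $\theta^-$, at a time $T-u$ with $\Delta/4\le u\le\Delta/2$.

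We first compare the two sets under the law $w(\theta)d\theta$ conditioned on $\theta^-$. Going backward, the lineage of $i$ joins each edge of $\theta^-$ at rate $\lambda_{k+1,2}$ while $\theta^-$ has $k$ edges, so at total rate $\kappa_k$. It may also join $\theta^-$ at a vertex. Let $S$ be the probability that it has not joined by time $T-\Delta/2$. On $[T-\Delta,T]$ we have $k\ge n/2-1$. By \eqref{A1}, there is $\varepsilon_0>0$ such that $\mathcal D$ has conditional probability at most $Se^{-\varepsilon_0\Delta n^\gamma}$. On the other hand, $\mathcal D'$ has conditional probability at least $S\lambda_{n,2}\Delta/4$.

Next we compare the Gaussian factors of $\theta\in\mathcal D$ and $\theta'\in\mathcal D'$. The ratio $\det\Sigma_\theta/\det\Sigma_{\theta^-}$ is the conditional variance of leaf $i$ given the other leaves. It is at least $\Delta$, and the same ratio for $\theta'$ is at most $T$. So $\det\Sigma_{\theta'}\le\ell\det\Sigma_\theta$.

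As a test function on $\theta'$, keep the minimizer $\varphi$ of $\theta$ on $\theta^-$, and join $x_j-up_j$ to $x_i$ linearly on the new edge. This edge has energy
\[
\frac{|x_i-x_j+up_j|^2}{2u}\le\frac{4|x_i-x_j|^2}{\Delta}+\frac{\Delta|p_j|^2}2 .
\]
The edge it replaces had energy at least $\Delta|p_i|^2/2\geq\Delta|p_j|^2/2$. Hence $\mathcal E(\theta')\le\mathcal E(\theta)+4\varepsilon^2\Delta n^\gamma$.

Integrating over $\theta^-$, we obtain
\[
\mathbf P_\x(\mathcal D)\le\frac{4\ell^{d/2}}{\Delta\lambda_{n,2}}\exp\big(-(\varepsilon_0-4\varepsilon^2)\Delta n^\gamma\big).
\]
Take $\varepsilon^2=\varepsilon_0/8$. Since $\Delta\ge n^{-\gamma/2}$, the right side is at most $n^C\exp(-\varepsilon_0n^{\gamma/2}/2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{select}]
The intervals
\[
I_j=\{u\in[s,s'):2^jk\le K(u)<2^{j+1}k\},\qquad j\ge0,
\]
partition $[s,s')$, and $\int_s^{s'}du/u\ge\beta/2$. So for some $j$ we have $I_j=[u_0,u_1)$ with $u_1\ge(1+\beta_j)u_0$, where $\beta_j=\beta/(4(j+1)^2)$. The time $u_1$ is a jump time of $K$. Since $k\beta\ge100$, we have $5/(2^jk)\le\beta_j/2$.

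Call a value $n$ long if $K$ spends a time at least $2n^{-2}$ at $n$ during $I_j$. The other values account for a total time at most $4/(2^jk)$, which is less than the length of $I_j$. Let $n$ be the largest long value. Then $T=U_n$ exists and belongs to $I_j$, $K$ is constant on $[T-n^{-2},T]$, and
\[
T\ge u_1-5/(2^jk)\ge(1+\beta_j/2)\,u_0 .
\]
For $\ell=\lceil4/\beta_j\rceil$ we get $T-T/\ell\ge u_0$, and hence $K(T-T/\ell)\ge2^jk\geq n/2$. The bound on $\ell$ follows from $j\le\log_2(n/k)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
For $T\in n^{-2}\N$, the events
\[
\{U_n=T\}=\{K(T)=n<K(T+n^{-2})\}
\]
are disjoint, and Lemma \ref{gibbs} applies to each of them. So, for fixed $\delta$ and large $n$, the $\P^H$-probability that $U_n\ge1$ and that the conclusion of Lemma \ref{confine} or \ref{separate} fails for $B_{U_n}$ is at most $2n^{-2}$. The backbone is a.s.\ $\delta$-regular for some rational $\delta$. By the Borel--Cantelli lemma, we may fix a realization and such a $\delta$ for which both conclusions hold at time $U_n$, for all large $n$ such that $U_n\geq1$. Assume that $K(\infty)=\infty$. The constants below may depend on the realization.

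Let $s,s',\beta$ be as in Lemma \ref{select}, with $k=K(s)$ large, and let $n,\ell,T$ be given by that lemma. Consider a family $\mathcal S$ of edges which are born by a time $s_0\le s$, are alive throughout $[s,s')$, and have at most $g$ ancestral vertices each. They are terminal edges of $B_T$. Provided $\ell\le n^{\gamma/2}$, their positions at time $T$ are confined by Lemma \ref{confine} and separated by Lemma \ref{separate}. Comparing volumes gives
\begin{equation}\label{packing}
\#\mathcal S\le(1+\varrho)^d,\qquad
\varrho=C\,\ell\,\sqrt{g+1}\;\frac{K(s_0)^{\gamma/2}+\log n}{n^{\gamma/2}} .
\end{equation}

Suppose first that two edges never die. Take them as $\mathcal S$, with $s_0$ and $g$ fixed, $\beta=1$, $s'=\infty$ and $s\to\infty$. Then $n\to\infty$ and $\ell\le C\log^2n$. So $\varrho\to0$, which contradicts \eqref{packing}.

Hence at most one edge never dies. As $K$ is eventually at least $2$, some edge is finite and has only finite descendant edges. Keeping two children at each vertex after it, we obtain a complete binary tree, with $2^D$ edges at depth $D$. Let $s_D$ be the first time at which a proportion at least $1/D$ of these edges has been born. The forest is locally finite, so $s_D\to\infty$. Since $\prod(1+D^{-2})<\infty$, there are infinitely many $D$ such that
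\[
s_{D+1}\ge(1+D^{-2})\,s_D .
\]
Fix such a $D$, large. The proportion of the edges of depth $D$ that die before $s_{D+1}$ equals the proportion of the edges of depth $D+1$ born before $s_{D+1}$. It is less than $1/(D+1)$. So the family $\mathcal S$ of the edges of depth $D$ that are alive throughout $[s_D,s_{D+1})$ satisfies
\[
\#\mathcal S\ge\frac{2^D}{D(D+1)} .
\]
Take $s=s_0=s_D$, $s'=s_{D+1}$, $\beta=D^{-2}$ and $g\le D+C$. Since $k\ge\#\mathcal S$, we have $k\beta\geq100$ and $D\le C\log n$. In particular $\ell\le C\log^4n\le n^{\gamma/2}$, and \eqref{packing} applies with
\[
\varrho\le C\sqrt D\,\Big(D^2\big(1+\log_2(n/k)\big)^2(k/n)^{\gamma/2}+\frac{\log^5n}{n^{\gamma/2}}\Big)\le CD^{5/2}.
\]
We obtain $2^D\le CD^{2+5d/2}$ for infinitely many $D$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $(P_t)$ be the Brownian semigroup on $(\R^d)^k$. We use Widder's theorem \cite{Wi}, see \cite[Part 1, Chapter XVI]{Do} for general dimension. It states that if $u:(0,\infty)\times(\R^d)^k\to[0,\infty)$ satisfies $u(s,\cdot)=P_{t-s}u(t,\cdot)$ for $s<t$, then there is a measure $\sigma_k$ on $(\R^d)^k$ such that
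\[
u(t,\x)=\int\prod_{i=1}^ke^{a_i\cdot x_i-|a_i|^2t/2}\ \sigma_k(dA).
\]

\emph{Existence.} Let $f_k(t,\cdot)$ be the function $h_F$ of Lemma \ref{gibbs} for $F=\{K(t)=K(\infty)=k\}$. For $s<t$, the event $\{K(s)=K(\infty)=k\}$ is the part of $F$ on which $B_t$ has no vertex in $(s,t]$. Under $\P$, the corresponding event is that no reproduction in $(s,t]$ involves two of the $k$ lowest levels. So \eqref{gibbseq} gives
\[
f_k(s,\cdot)=e^{-r_k(t-s)}P_{t-s}f_k(t,\cdot)\quad\text{a.e.}
\]
The function $u(s,\cdot)=e^{-r_kt}P_{t-s}f_k(t,\cdot)$ therefore does not depend on $t>s$, and is a version of $e^{-r_ks}f_k(s,\cdot)$. We have
\[
e^{-r_kt}\int P_tf_k(t,\cdot)\,d\mu^{\otimes k}\le\E\big[f_k(t,X_t(1),\ldots,X_t(k))\big]\le1 .
\]
So $P_tf_k(t,\cdot)$ is finite at some point. Comparing Gaussian densities of variances $t-s$ and $t$, we see that $u(s,\cdot)$ is finite everywhere for $s>0$. Widder's theorem then gives, $\P$-a.s.,
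\[
\int f_k(t,\cdot)\,dR_t^{\otimes k}=\int e^{-\psi_At}\,\Phi_\zero(R_t)\,\sigma_k(dA).
\]
By \eqref{series} and Proposition \ref{finite},
\[
\E\Big|H(t,R_t)-\sum_k\int e^{-\psi_At}\,\Phi_\zero(R_t)\,\sigma_k(dA)\Big|=\P^H\big(K(t)<K(\infty)\big)\underset{t\to\infty}{\longrightarrow}0 .
\]
We condition on $R_s$, for a fixed $s>0$, and let $t\to\infty$. Lemma \ref{limit} and monotone convergence show that each $\sigma_k$ is carried by the admissible families, since $H(s,R_s)$ is a.s.\ finite. They also show that
\[
H(s,R_s)=\int_{\mathcal A}H_A(s,R_s)\,\sigma(dA)\qquad\P\text{-a.s.},
\]
where $\sigma$ is the image of $\sum_k\sigma_k$ on $\mathcal A$. By Lemma \ref{equiv}, for $s'<s$ the two sides, as functions on $\mathcal M_1$, agree a.s.\ at $R_{s-s'}$ under every initial condition. Taking expectations gives \eqref{rep} at every point $(s',\mu')$. The converse statement follows from Lemma \ref{limit} and Tonelli's theorem.

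\emph{Uniqueness.} Assume \eqref{rep} and $H(0,\mu)=1$. The $h$-transform by $H$ started from $\mu$ is the mixture of the processes $R^A$, with $A$ distributed according to $H_A(0,\mu)\sigma(dA)$. By Theorem \ref{pathwise}(b), its rescaled time averages converge in law to the uniform distribution on this random set $A$. So $H$ determines $H_A(0,\mu)\sigma(dA)$. Since $0<H_A(0,\mu)<\infty$ for $\sigma$-a.e.\ $A$, it determines $\sigma$.

\emph{Extremality.} The correspondence between $H$ and $\sigma$ is additive and one-to-one. So $H$ is extremal if and only if $\sigma$ is a positive multiple of a Dirac mass. \qed

\subsection{Applications}

\subsubsection{Consequences of the representation}

\begin{cor}
Assume \eqref{A1} and \eqref{A2}.
\begin{itemize}
\item[(a)] Every space-time harmonic function is a polynomial of degree at most $d+1$: there are non-negative functions $h_k$ such that $H(t,\mu)=\sum_{k=1}^{d+1}\int h_k(t,\cdot)\,d\mu^{\otimes k}$.
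\item[(b)] Every $h$-transform is a mixture of the lookdown constructions of Theorem \ref{pathwise}. In the sense of part (b) of that theorem, the population divides into at most $d+1$ colonies, and every number from $1$ to $d+1$ can occur.
\item[(c)] The additive functions $H(t,\mu)=\int h_t\,d\mu$ are exactly those for which there is a.s.\ a single colony.
\item[(d)] A space-time harmonic function that does not depend on time is constant.
\end{itemize}
\end{cor}

\begin{proof}
Points (a) and (b) follow from Theorem \ref{main}, Lemma \ref{geometry} and Theorem \ref{pathwise}. If $\sigma$ is carried by the singletons, then $H$ is additive. Conversely, if $H$ is additive, then $h_t(x)=H(t,\delta_x)$ is space-time harmonic for Brownian motion. Widder's theorem and the uniqueness of $\sigma$ give (c).

If $\#A\ge2$, admissibility applied to the partition with one block gives $\psi_A>0$. If $A=\{a\}$, then $\psi_A=|a|^2/2$. So $H_A$ is strictly decreasing in time wherever it is finite, unless $A=\{0\}$, in which case $H_A=1$. This gives (d).
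\end{proof}

\subsubsection{The classical process on the line}

Let $\Lambda=\delta_0$ and $d=1$, and write $\hat\mu(a)=\int e^{ax}\mu(dx)$. Up to a constant factor, the extremal space-time harmonic functions are $e^{-a^2t/2}\hat\mu(a)$ for $a\in\R$, and
\[
e^{t-(a^2+b^2)t/2}\Big(\hat\mu(a)\hat\mu(b)+\frac{\hat\mu(a+b)}{-ab-1}\Big)\qquad\text{for } ab<-1 .
\]
The first family gives the additive transforms of \cite{O3,He}. Under the second, the population splits after an a.s.\ finite time into two colonies, which move in opposite directions with velocities $a$ and $b$. No $h$-transform produces three.

\end{document}
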